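# Homology 4-spheres of large negative deficiency: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Livingston proved that the fundamental groups of smooth homology 4-spheres can have arbitrarily large negative deficiency. He proved the same for the complements of embeddings of one fixed contractible 4-manifold in $S^4$. We give a short proof of both statements. The deficiency is bounded by counting tori in a single finite cover of a presentation complex. Our groups are virtually free.

## 1. Introduction

The *deficiency* $\operatorname{def}G$ of a finitely presented group is the maximum of $g-r$ over all presentations of $G$ with $g$ generators and $r$ relators. All manifolds and embeddings below are smooth. We reprove the following theorem.

**Theorem** (Livingston [9, Theorems 1.1 and 1.2]).

1. *For every $N>0$ there is a homology 4-sphere $X$ with $\operatorname{def}\pi_1(X)<-N$.*
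2. *There is a compact contractible 4-manifold $Z$ that admits, for every $N>0$, an embedding $f\colon Z\to S^4$ with $\operatorname{def}\pi_1(S^4-f(Z))<-N$. Moreover $Z\times I\cong B^5$, so $Z$ also embeds in $S^4$ with contractible complement.*

As in [9], the same groups serve for both parts.

### Previous work

Kervaire [5] showed that every perfect group of deficiency $0$ is the group of a homology 4-sphere. Lickorish [7] realized every such group as the group of the complement of a contractible 4-manifold in $S^4$. Hillman [3] found a homology 4-sphere group of deficiency $-1$.

The only proof of the Theorem that I know in the literature is Livingston's. Let $D$ be the binary icosahedral group. He starts from a 4-manifold with group $D*D$ and inserts exteriors of the 2-twist-spun trefoil along curves of infinite order. To bound the deficiency, he passes to a 120-fold cover and then to an infinite cyclic cover of that. He computes the first homology of the latter as a module over $\Lambda=\mathbb Z[t^{\pm1}]$, accounting for all lifts of the curves. He then applies Levine's estimate [6] for the deficiency of a $\Lambda$-module in terms of $\operatorname{Ext}^2_\Lambda(-,\Lambda)$. That estimate rests on the freeness of second syzygies over $\Lambda$.

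### What is new

We use the same geometric operation, which appears in [3, 8, 9]; our description of it follows [4, §5]. What is new is the choice of groups and the proof of the deficiency bound, which is the substance of the Theorem.

We insert the knot exteriors along an element of **order six in the finite group $D$**. Where Livingston needs a finite cover with positive first Betti number, we use one whose first Betti number is zero. Its Euler characteristic is then $1+b_2$, and explicit tori show that $b_2$ is large.

This removes the infinite cyclic cover, the $\Lambda$-modules, the analysis of lifts, the Ext computation and Levine's theorem. The bound uses only the multiplicativity of the Euler characteristic and the cup product on a torus. Bounding deficiency by second homology is classical [1], and applying Euler characteristic bounds to finite-index subgroups is also a known device [2].

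Section 2 proves the bound. Section 3 realizes the groups, using two published constructions that are also used in [9]. Neither construction involves an estimate of deficiency.

## 2. The groups and their deficiency

The group $D\cong SL(2,\mathbb F_5)$ is the fundamental group of the Poincaré homology sphere. It is perfect, has order $120$, and has the balanced presentation $\langle x,y\mid (xy)^2=x^3=y^5\rangle$. Fix an element $t\in D$ of order $6$, for example $\left(\begin{smallmatrix}0&-1\\1&1\end{smallmatrix}\right)$. For $k\ge0$, adjoin $k$ generators and $2k$ relations to $D$:

$$
G_k=\langle\, D,\ a_1,\dots,a_k \mid a_i^3=1,\ \ ta_it^{-1}=a_i^{-1}\quad(1\le i\le k)\,\rangle .
$$

The group $G_k$ is perfect, because $D$ is perfect and $a_i^2=a_i^3=1$ in the abelianization.

**Proposition.** $\displaystyle \operatorname{def}G_k\le 1-\frac{k+1}{40}$.

*Proof.* Put $s=t^2$ and $C=\langle s\rangle\le D$. The element $s$ has order $3$ and commutes with every $a_i$. Let $\rho\colon G_k\to D$ be the retraction that kills the $a_i$, and let
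$$H=\rho^{-1}(C).$$
This subgroup has index $40$. It is generated by $s$ and the conjugates of the $a_i$ in $G_k$. All these elements have finite order, so
$$\operatorname{Hom}(H,\mathbb Q)=0. \tag{1}$$

*Step 1. There are homomorphisms $\sigma,\alpha_1,\dots,\alpha_k\colon H\to\mathbb F_3$ with*
$$\sigma(s)=1,\qquad \sigma(a_i)=0,\qquad \alpha_j(s)=0,\qquad \alpha_j(a_i)=\delta_{ij}. \tag{2}$$

For $\sigma$, take $\rho|_H\colon H\to C\cong\mathbb F_3$.

For the $\alpha_j$, let $D/C$ be the set of left cosets. Define $\varepsilon\colon D/C\to\mathbb F_3$ to be $1$ at $C$, $-1$ at $tC$, and $0$ elsewhere. Left multiplication by $t$ interchanges the distinct cosets $C$ and $tC$, so $\varepsilon(t^{-1}x)=-\varepsilon(x)$ for all $x\in D/C$. Let $e_1,\dots,e_k$ be the standard basis of $\mathbb F_3^k$. On the set $(D/C)\times\mathbb F_3^k$, put
$$
d\cdot(x,v)=(dx,\,v)\quad(d\in D),\qquad\qquad a_i\cdot(x,v)=(x,\ v+\varepsilon(x)e_i).
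$$
Then $a_i^3$ acts trivially, and $ta_it^{-1}$ sends $(x,v)$ to
$$(x,\ v+\varepsilon(t^{-1}x)e_i)=a_i^{-1}\cdot(x,v).$$
So these formulas define an action of $G_k$.

Each $h\in G_k$ carries $\{x\}\times\mathbb F_3^k$ to $\{\rho(h)x\}\times\mathbb F_3^k$ by a translation in the second coordinate, since the generators do. Hence $H$ acts on $\{C\}\times\mathbb F_3^k$ by translations. The translation vector defines a homomorphism $(\alpha_1,\dots,\alpha_k)\colon H\to\mathbb F_3^k$. It sends $s$ to $0$ and $a_i$ to $e_i$, which proves (2).

*Step 2. Counting tori.*

Take any presentation of $G_k$ with $g$ generators and $r$ relators. Let $Y$ be the 40-fold cover of its presentation 2-complex with $\pi_1(Y)=H$. By (1) we have $b_1(Y)=0$, so
$$40(1-g+r)=\chi(Y)=1+b_2(Y). \tag{3}$$

Since $s$ and $a_i$ commute, there is a map $S^1\times S^1\to Y$ sending the two standard loops to $s$ and $a_i$. Let $T_i\in H_2(Y;\mathbb Z)$ be the image of the fundamental class.

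Regard $\sigma$ and the $\alpha_j$ as elements of $H^1(Y;\mathbb F_3)=\operatorname{Hom}(H,\mathbb F_3)$, and pull them back to the $i$th torus. By (2), $\sigma$ and $\alpha_i$ become the standard basis of $H^1(S^1\times S^1;\mathbb F_3)$, and the other $\alpha_j$ become zero. Therefore
$$\langle\sigma\smile\alpha_j,\ T_i\rangle=\delta_{ij}.$$

Thus evaluating the $k$ classes $\sigma\smile\alpha_j$ maps $H_2(Y;\mathbb Z)$ onto $\mathbb F_3^k$. But $H_2(Y;\mathbb Z)$ is free abelian, since $Y$ is 2-dimensional. So its rank $b_2(Y)$ is at least $k$. Now (3) gives $g-r\le 1-(k+1)/40$. ∎

## 3. Realizing the groups

We quote two results. The second is needed only for part 2 of the Theorem.

**(A)** (Zeeman [11].) *The 2-twist-spun trefoil is a smooth 2-sphere $K\subset S^4$ whose complement fibres over $S^1$, with fibre the punctured lens space $L(3,1)$.*

**(B)** (Lickorish [7, Theorem 3].) *If $G$ is a perfect group with a finite balanced presentation, there is a compact contractible 4-manifold $Z\subset S^4$ with $\pi_1(S^4-Z)\cong G$ and $Z\times I\cong B^5$.*

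We use (B) only for $G=D$, a case that is also an explicit example in [7, §2].

Let $E$ be the exterior of $K$, so that $S^4=(S^2\times B^2)\cup E$, $\ \partial E=S^2\times S^1$ and $\chi(E)=0$. By (A), $\pi_1(E)=\mathbb Z/3\rtimes\mathbb Z$, where $\mathbb Z$ is generated by a meridian $\mu$ with either orientation. The action on $\mathbb Z/3$ is nontrivial because $H_1(E)=\mathbb Z$. Thus
$$\pi_1(E)=\langle \mu,a\mid a^3=1,\ \mu a\mu^{-1}=a^{-1}\rangle .$$

### The operation

Let $M$ be a connected orientable 4-manifold without boundary, with $\pi_1(M)\cong G_k$. Represent $t$ by an embedded circle, and choose a closed tubular neighbourhood $\nu\cong S^1\times B^3$ of it. Using any diffeomorphism $\partial\nu\to\partial E$, form
$$M'=(M-\operatorname{int}\nu)\cup E .$$

Removing a circle from a 4-manifold does not change its fundamental group, by general position. The gluing identifies $t$ with a meridian of $K$. So van Kampen's theorem gives
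$$\pi_1(M')\cong\langle\, G_k,\ a\mid a^3=1,\ tat^{-1}=a^{-1}\rangle=G_{k+1}. \tag{4}$$

### Proof of the Theorem

By the Proposition, $\operatorname{def}G_k<-N$ whenever $k\ge 40(N+1)$. It therefore suffices to realize every $G_k$ in both ways. We do so by induction on $k$, starting from $G_0=D$.

*Part 1.* A closed connected 4-manifold with perfect fundamental group and $\chi=2$ is a homology sphere. Indeed, it is orientable with $H_1=0$. Poincaré duality then shows that $H_3=0$ and that $H_2$ is free, of rank $\chi-2=0$.

Let $P$ be the Poincaré sphere with an open ball removed, and put
$$X_0=(P\times S^1)\cup_{S^2\times S^1}(S^2\times B^2).$$
Then $\pi_1(X_0)=D$ and $\chi(X_0)=2$. Define $X_{k+1}=X_k'$. By (4), $\pi_1(X_k)\cong G_k$, which is perfect. Also $\chi(X_k)=2$, since $\chi(E)=\chi(\nu)=0$. Hence every $X_k$ is a homology sphere.

*Part 2.* Take $Z\subset S^4$ from (B) with $G=D$, and let $f_0$ be the inclusion. Suppose that $f_k\colon Z\to S^4$ is an embedding whose complement $M$ has group $G_k$. Choose $\nu\subset M$ as above.

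Every embedded circle in $S^4$ is unknotted, by general position, so $S^4-\operatorname{int}\nu\cong S^2\times B^2$. Hence there is a diffeomorphism $\varphi$ from $S^4-\operatorname{int}\nu$ onto the tubular neighbourhood $S^4-\operatorname{int}E$ of $K$. Put $f_{k+1}=\varphi\circ f_k$. This embeds the same manifold $Z$ in the standard $S^4$, and
$$S^4-f_{k+1}(Z)=\varphi(M-\operatorname{int}\nu)\cup E\cong M' .$$
By (4), this complement has group $G_{k+1}$.

Finally, $Z\times I\cong B^5$ by (B). The complement of $Z\times\{0\}$ in $\partial(Z\times I)\cong S^4$ deformation retracts to $Z\times\{1\}$, so it is contractible. ∎

## 4. A refinement

The examples give slightly more than the Theorem states.

**Corollary.** *For every integer $n\ge0$ there is a virtually free group of deficiency exactly $-n$ that is both the group of a homology 4-sphere and the group of the complement of an embedding of the fixed manifold $Z$ in $S^4$.*

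*Proof.* The group $G_k$ is the amalgam, along $\langle t\rangle\cong\mathbb Z/6$, of $D$ and $k$ copies of $\mathbb Z/3\rtimes\mathbb Z/6$. It is therefore the fundamental group of a finite graph of finite groups, and every such group is virtually free [10, II.2.6].

The balanced presentation of $D$ and the Proposition give $\operatorname{def}G_0=0$. Since $G_{k+1}$ is obtained from $G_k$ by adding one generator and two relators, $\operatorname{def}G_{k+1}\ge\operatorname{def}G_k-1$. So the integer sequence $\operatorname{def}G_k$ starts at $0$, drops by at most $1$ at each step, and tends to $-\infty$. It therefore takes every value $-n$. ∎
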